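\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Graphical models from derived sets:\\ A short proof for countable Stone spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Branman, Domat, Hoganson and Lyman determined which homeomorphism groups of countable Stone spaces are coarsely bounded, locally bounded or boundedly generated, and built Cayley--Abels--Rosendal graphs for the boundedly generated ones.

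  We give a short proof of their theorem. It rests on one observation: the stabilizer of a suitable partition of a derived set lies in the product of two stabilizers of partitions of the whole space, and is therefore coarsely bounded. At a successor rank, such a subgroup is the stabilizer of a vertex in a Hamming graph. At a limit rank, these subgroups exhaust the group.
\end{abstract}

\section{Introduction}

A \emph{Cayley--Abels--Rosendal graph} does for a Polish group what a locally finite Cayley graph does for a finitely generated group: it displays the quasi-isometry type. The notion is due to Branman, Domat, Hoganson and Lyman~\cite{BDHL}. It belongs to Rosendal's coarse geometry of topological groups~\cite{Rosendal}, in which \emph{coarsely bounded} sets take the place of finite ones. The definitions are recalled in Section~\ref{sec:coarse}.

The main theorem of~\cite{BDHL} concerns countable Stone spaces, that is, countable compact Hausdorff spaces. Write $X_{\alpha,n}$ for the one with Cantor--Bendixson rank $\alpha$ and $n$ points of that rank, and give its homeomorphism group the compact--open topology. The \emph{Hamming graph} $H_n$ has as vertices the finitely supported sequences in $\Z/n\Z$, two being adjacent when they differ in exactly one coordinate. We prove the theorem in the following form.

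\begin{thmA}
  Let $\alpha>0$ be a countable ordinal, let $n\ge1$, and let $G=\Homeo(X_{\alpha,n})$. Then $G$ is locally bounded, and the following hold.
  \begin{enumerate}
  \item If $n=1$, then $G$ is coarsely bounded, and a single vertex is a Cayley--Abels--Rosendal graph for it.
  \item If $n>1$ and $\alpha$ is a successor, then $G$ is boundedly generated and is not coarsely bounded. It has $H_n$ as a Cayley--Abels--Rosendal graph and is quasi-isometric to $H_n$.
  \item If $n>1$ and $\alpha$ is a limit, then $G$ is neither boundedly generated nor coarsely bounded.
  \end{enumerate}
\end{thmA}

The three hypotheses cover all cases and the three conclusions exclude one another, so each implication is an equivalence.

Mann and Rafi had earlier found the same trichotomy for mapping class groups of genus-zero surfaces with countable end space~\cite[Theorem 1.5]{MR}, and parts of Theorem~A follow from theirs by passing to a quotient. For successor $\alpha$, the boundedness statements hold even in the discrete topology~\cite{BCMVVV,Vlamis}. The proof in~\cite[Sections 4.2--4.4]{BDHL} makes a separate construction for each case. For $n=1$ it uses auxiliary graphs of diameter at most three. For successor ranks it builds paths of ``maximal shifts'' between partitions, with detours to correct points of low rank. For limit ranks it studies an ordinal-valued height function and the stabilizers of its sublevel sets.

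The work closest to ours is the sequel by Domat, Hoganson and Lyman~\cite{DHL}. Starting from the results of~\cite{BDHL}, and again using paths of shifts, they show that the Cantor--Bendixson derivative induces a coarse equivalence of homeomorphism groups. They obtain Hamming graphs as models at successor ranks, and an exhaustion by coarsely bounded open subgroups at limit ranks. They also prove that the graphs $H_n$, $n\ge2$, are all bi-Lipschitz equivalent. Thus the Hamming model and the idea of discarding points of low rank are theirs, and the statement of Proposition~\ref{prop:key} below can be deduced from~\cite[Sections 2 and 3]{DHL}.

Our contribution is a direct proof of that proposition, which lets us put it first and read the theorem off from it. Fix a clopen partition $\cP$ with one maximal point in each piece. For $\beta<\alpha$, let $G_\beta$ be the stabilizer of the partition that $\cP$ induces on the $\beta$-th derived set. By cutting the space along one more partition $\cT$, chosen to cross $\cP$, we show that
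\[
  G_\beta\subset\Stab(\cT)\,\Stab(\cP).
\]
The two factors are coarsely bounded by a shortened form of the displacement argument of~\cite[Proposition 3.1]{MR} and~\cite[Section 4.2]{BDHL}. The auxiliary graphs, the paths of shifts and the height function are then no longer needed, nor is the general Milnor--Schwarz lemma. We assume no result of~\cite{BDHL,DHL,MR}. The one substantial input is the classical theorem of Mazurkiewicz and Sierpi\'nski that justifies the notation $X_{\alpha,n}$, and we recall its proof.

\section{Coarsely bounded subsets and Cayley--Abels--Rosendal graphs}\label{sec:coarse}

Let $G$ be a topological group. A \emph{displacement function} on $G$ is a function $\ell(g)=d(z,gz)$, where $z$ is a point of a metric space on which $G$ acts continuously by isometries. It is continuous and satisfies $\ell(1)=0$ and $\ell(gh)\le\ell(g)+\ell(h)$. A subset of $G$ is \emph{coarsely bounded} if every displacement function on $G$ is bounded on it. Finite sets are coarsely bounded, and the property clearly passes to subsets, to products $AB$, and to images under continuous homomorphisms.

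The group $G$ is \emph{locally bounded} if some identity neighborhood is coarsely bounded, and \emph{boundedly generated} if some generating set is. The \emph{quasi-isometry type} of a boundedly generated Polish group is that of the word metric of an open, symmetric, coarsely bounded generating set; it does not depend on the set chosen~\cite[Chapter 2]{Rosendal}.

Following~\cite{BDHL}, we call a countable connected simplicial graph with an action of $G$ a \emph{Cayley--Abels--Rosendal graph} if there is one orbit of vertices, there are finitely many orbits of edges, and the vertex stabilizers are open and coarsely bounded. Openness of the stabilizers is the same as continuity of the action. The following standard lemma is all we need about these graphs.

\begin{lem}\label{lem:graph}
  Let $v$ be a vertex of a Cayley--Abels--Rosendal graph for $G$. Then $S=\{g: d(v,gv)\le1\}$ is an open, symmetric, coarsely bounded generating set, and $g\mapsto gv$ is a quasi-isometry for the word metric of $S$.
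\end{lem}

\begin{proof}
  The stabilizer $V$ of $v$ has finitely many orbits on the neighbors of $v$, so the symmetric set $S$ equals $VFV$ for a finite set $F$. Hence it is open and coarsely bounded. A path of length $k\ge1$ from $v$ to $gv$ can be written $g_0v,\dots,g_kv$ with $g_0=1$ and $g_k=g$, and then each $g_{i-1}^{-1}g_i$ lies in $S$. So $S$ generates $G$, and $d(v,gv)\le|g|_S\le d(v,gv)+1$.
\end{proof}

\section{Homeomorphism Groups of Countable Stone Spaces}

We first recall the classification of the spaces. We then show that the subgroups $G_\beta$ are coarsely bounded, and treat successor and limit ordinals in turn.

\subsection{Countable Stone Spaces and Their Partitions}

Let $X$ be a nonempty countable Stone space. Its clopen sets form a countable basis, and its isolated points are dense by the Baire category theorem. Put $X^0=X$, let $X^{\beta+1}$ be the set of non-isolated points of $X^\beta$, and take intersections at limit ordinals. By countability and compactness there is a last nonempty derived set $X^\alpha$, and it is finite, say with $n$ points. These are the \emph{maximal points}, and $(\alpha,n)$ is the \emph{characteristic pair} of $X$.

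For clopen $A\subset X$ we have $A^\beta=A\cap X^\beta$. A point $y$ has \emph{rank} $\beta$ if it is isolated in $X^\beta$, so that every sufficiently small clopen neighborhood of $y$ meets $X^\beta$ only in $y$. If $\beta<\alpha$, there are infinitely many points of rank $\beta$, because they are dense in the infinite space $X^\beta$.

\begin{thm}[Mazurkiewicz--Sierpi\'nski~\cite{MS}]\label{thm:MS}
  Countable Stone spaces $X$ and $Y$ with the same characteristic pair are homeomorphic.
\end{thm}

\begin{proof}
  This is the standard argument by Vaught's back-and-forth method; see~\cite{Koppelberg}. Write $A\sim B$ if $A$ and $B$ have the same pair. Suppose $A\sim B$ and $A=A_1\sqcup A_2$, with both parts clopen and nonempty. Say $A_2$ contains a maximal point of $A$, and let $(\gamma,m)$ be the pair of $A_1$. Then $B$ has more than $m$ points of rank $\gamma$. Choose a clopen $B_1\subset B$ such that $B_1\cap B^\gamma$ consists of $m$ of them. Then $A_1\sim B_1$, and $A_2\sim B\setminus B_1$ by counting maximal points.

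  Now enumerate the clopen subsets of $X$ and of $Y$, and start from the trivial partitions. Alternating between the two spaces, cut the current pieces along the next clopen set, and cut their partners to match as above. In the limit we obtain an isomorphism between the algebras of clopen sets, and so a homeomorphism by Stone duality.
\end{proof}

From now on $X=X_{\alpha,n}$ with $\alpha>0$, its maximal points are $x_1,\dots,x_n$, and $G=\Homeo(X)$. Since $A^{\beta+\gamma}=(A^\beta)^\gamma$, Theorem~\ref{thm:MS} has the following consequence.
\begin{equation}\label{star}\tag{$*$}
  \parbox{0.82\textwidth}{\itshape Clopen sets $A,B\subset X$ are homeomorphic whenever, for some $\beta$, the sets $A\cap X^\beta$ and $B\cap X^\beta$ are nonempty and homeomorphic.}
\end{equation}
We will apply this only when the two intersections are equal or are both single points.

For each finite clopen partition of $X$, the homeomorphisms preserving every piece form an open subgroup of the Polish group $G$. These subgroups are a neighborhood basis at the identity.

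\begin{DEF}
  As in~\cite{BDHL}, a clopen partition $\cQ$ of $X$ is \emph{good} if each piece contains exactly one maximal point. Partitions are unordered, so $\Stab(\cQ)$ may permute the pieces, but $Q_i$ always denotes the piece containing $x_i$. For $\beta<\alpha$, the \emph{trace} $\cQ^\beta$ is the partition of $X^\beta$ into the sets $Q_i\cap X^\beta$.
\end{DEF}

Every piece of a good partition is homeomorphic to $X_{\alpha,1}$, so $G$ acts transitively on good partitions. It preserves $X^\beta$, so it also acts transitively on their traces on $X^\beta$. Fix a good partition $\cP$ and put
\[
  G_\beta=\Stab(\cP^\beta)\qquad(\beta<\alpha).
\]
These subgroups increase with $\beta$, and they are open because $G_0=\Stab(\cP)$ is. Finally, for a good partition $\cQ$ let $\Delta(\cQ)=\bigcup_i(P_i\setminus Q_i)$ be the set on which $\cQ$ disagrees with $\cP$. It is clopen and contains no maximal point.

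\subsection{Coarse and Local Boundedness}

\begin{prop}\label{prop:key}
  For every $\beta<\alpha$, the open subgroup $G_\beta$ is coarsely bounded in $G$. It equals $G$ if and only if $n=1$.
\end{prop}

We begin with stabilizers of partitions of the whole space.

\begin{lem}\label{lem:stab}
  The stabilizer of any good partition $\cQ$ is coarsely bounded.
\end{lem}

\begin{proof}
  The elements preserving every $Q_i$ form a subgroup of finite index in $\Stab(\cQ)$. This subgroup is the product of the $n$ groups $\Homeo(Q_i)\cong\Homeo(X_{\alpha,1})$, each embedded continuously in $G$ by extending by the identity. So it suffices to assume $n=1$ and show that $G$ is coarsely bounded.

  Call a clopen set \emph{small} if it omits the maximal point. By~\eqref{star}, the complement of a small set is homeomorphic to $X$. Hence every homeomorphism between small sets extends to an element of $G$. Also, $G$ can move any small set $K$ off any small set $L$: restrict a homeomorphism $X\to X\setminus L$ to $K$, and extend.

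  Let $\ell$ be a displacement function. By continuity, $\ell\le1$ on the subgroup preserving every piece of some finite clopen partition. Let $K$ be the union of the small pieces. Then $\ell\le1$ on the group $U$ of elements fixing $K$ pointwise. Fix $f\in G$ with $fK\cap K=\varnothing$.

  Every $h\in G$ with $hK\cap K=\varnothing$ lies in $UfU$. Indeed, the homeomorphism $K\sqcup fK\to K\sqcup hK$ given by the identity on $K$ and by $hf^{-1}$ on $fK$ extends to some $u\in U$, and $h$ agrees with $uf$ on $K$.

  Given $g\in G$, choose $h$ moving $K$ off $K\cup gK$. Then both $h$ and $h^{-1}g$ move $K$ off itself. So their product $g$ lies in $UfUfU$, and $\ell(g)\le2\ell(f)+3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
  Each $P_i\cap X^\beta$ is infinite, so we may choose $n^2$ distinct points $y_{ij}\in P_i\cap X^\beta$, for $1\le i,j\le n$, with $y_{ii}=x_i$. Choose a clopen partition $\cT=\{T_1,\dots,T_n\}$ of $X$ with $y_{ij}\in T_j$ for all $i$ and $j$. It is good, since $x_j\in T_j$.

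  Let $g\in G_\beta$ and put $\cQ=g\cP$, so that $Q_i\cap X^\beta=P_i\cap X^\beta$ for every $i$. The clopen sets $P_i\cap T_j$ and $Q_i\cap T_j$ then have the same intersection with $X^\beta$, and this intersection contains $y_{ij}$. By~\eqref{star} there are homeomorphisms
  \[
    P_i\cap T_j\longrightarrow Q_i\cap T_j\qquad(1\le i,j\le n).
  \]
  Together they form an element $h\in G$ with $h\cT=\cT$ and $h\cP=g\cP$. Therefore
  \[
    g=h\,(h^{-1}g)\in\Stab(\cT)\,\Stab(\cP).
  \]
  This product does not depend on $g$, and it is coarsely bounded by Lemma~\ref{lem:stab}.

  If $n=1$, there is only one good partition, so $G_\beta=G$. If $n>1$, then $\cT^\beta\ne\cP^\beta$ because $y_{12}\in P_1\cap T_2$, so an element taking $\cP$ to $\cT$ lies outside $G_\beta$.
\end{proof}

\subsection{Hamming Graphs for Successor Ordinals}

Suppose $\alpha=\beta+1$, and let $D=X^\beta\setminus X^\alpha$ be the countably infinite set of points of rank $\beta$. We regard the trace $\cQ^\beta$ of a good partition as the coloring of $D$ that gives the points of $Q_i$ the color $i$. Let $\Gamma$ be the graph whose vertices are these traces, two being adjacent when the colorings differ at exactly one point. An element of $G$ acts on traces by permuting $D$ and permuting the colors, so it preserves adjacency.

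\begin{prop}\label{prop:successor}
  The graph $\Gamma$ is isomorphic to $H_n$ and is a Cayley--Abels--Rosendal graph for $G$.
\end{prop}

\begin{proof}
  The colorings $\cP^\beta$ and $\cQ^\beta$ differ exactly on $\Delta(\cQ)\cap X^\beta$. This is a compact subset of the discrete space $D$, so it is finite. Conversely, in any trace we can change the color of any one point $y\in D$ at will, by moving a clopen set that meets $X^\beta$ only in $y$ into the desired piece. So the vertices of $\Gamma$ are exactly the colorings that differ from $\cP^\beta$ at finitely many points. Enumerating $D$ and subtracting the coloring $\cP^\beta$ modulo $n$ identifies $\Gamma$ with $H_n$. In particular, $\Gamma$ is countable and connected.

  The action is transitive on vertices, and the stabilizer of $\cP^\beta$ is $G_\beta$, which is open and coarsely bounded by Proposition~\ref{prop:key}. It remains to count orbits of edges. An edge at $\cP^\beta$ changes the color of one point $y$ from some $i$ to some $j\ne i$. Given another point $y'\in D\cap P_i$, choose disjoint clopen sets $B,B'\subset P_i$ with $B\cap X^\beta=\{y\}$ and $B'\cap X^\beta=\{y'\}$. By~\eqref{star}, some element of $G$ exchanges $B$ and $B'$ and fixes all other points. It preserves every piece of $\cP$ and acts on $X^\beta$ as the transposition of $y$ and $y'$. So the orbit of the edge depends only on $(i,j)$, and there are at most $n(n-1)$ orbits.
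\end{proof}

\subsection{Limit Ordinals}

\begin{prop}\label{prop:limit}
  If $\alpha$ is a limit ordinal, then every coarsely bounded subset of $G$ lies in $G_\beta$ for some $\beta<\alpha$.
\end{prop}

\begin{proof}
  For $g\in G$, the compact set $\Delta(g\cP)$ misses $X^\alpha=\bigcap_{\beta<\alpha}X^\beta$. It therefore misses $X^\beta$ for some $\beta<\alpha$, which says that $g\in G_\beta$. Choosing $0=\beta_0<\beta_1<\cdots$ with supremum $\alpha$, we get $G=\bigcup_kG_{\beta_k}$. As for any exhaustion by a chain of subgroups, the formula
  \[
    d(gG_0,hG_0)=\min\{k: g^{-1}h\in G_{\beta_k}\}
  \]
  defines a $G$-invariant metric on $G/G_0$. The action is continuous because $G_0$ is open. A set on which the displacement of the point $G_0$ is at most $k$ lies in $G_{\beta_k}$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
  Proposition~\ref{prop:key} with $\beta=0$ gives local boundedness and (1). Let $n>1$. If $\alpha$ is a successor, then Proposition~\ref{prop:successor} and Lemma~\ref{lem:graph} show that $H_n$ is a Cayley--Abels--Rosendal graph for $G$, and that $G$ is boundedly generated and quasi-isometric to it. Distance in $H_n$ is the number of differing coordinates, so the orbit of a vertex is unbounded and $G$ is not coarsely bounded. This is (2). If $\alpha$ is a limit, then every coarsely bounded set lies in a proper subgroup by Propositions~\ref{prop:limit} and~\ref{prop:key}. This is (3).
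\end{proof}

\end{document}
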